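\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Realizing Boolean spaces by orderings of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spaces of bi-orderings of nontrivial bi-orderable groups are shown to be
exactly the products $Y\times\{\pm1\}$ with $Y$ nonempty, compact, Hausdorff and totally
disconnected. Every metrizable such $Y$ becomes the space of left orderings of a
countable group after multiplication by one fixed space, and it is an open
and closed subset of the space of left orderings of a finitely generated group.
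\end{abstract}
\maketitle

\section{Spaces of orderings}

For a group $G$, let $LO(G)$ be the set of its left-invariant linear orders
and $BiO(G)$ the set of the bi-invariant ones. We identify an order with its
positive cone $P=\{g: g>1\}$. Sikora \cite{Si} gave these sets the
topology generated by the sets $U_{a,b}$ of orders with $a<b$. He proved
that for countable $G$ they are metrizable \emph{Boolean spaces}, that is,
compact, Hausdorff and totally disconnected, and that $LO(\Z^n)$ is a Cantor
set for $n>1$. By Tychonoff's theorem they are Boolean for every $G$.
We are concerned with the converse: which Boolean spaces occur?
For orderings of fields all of them do, by a theorem of Craven \cite{Cr}.

The space $BiO(G)$ can be a Cantor set \cite{DM}, a Cantor set with finitely
many isolated points added \cite{NR}, or countably infinite \cite{Bu}. Kazmi
\cite{Ka} obtained countable spaces of each finite Cantor--Bendixson rank
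$n\geq2$. Many finite cardinalities are known to occur, see \cite{Me}, and
Problem 3.24 of \cite{BGKM} asks for a group with exactly $2k$ bi-orderings for
every $k$. Here is the complete answer.

\begin{theorem}\label{A}
A nonempty space is homeomorphic to $BiO(G)$ for some group $G\neq1$ if and only
if it is homeomorphic to $Y\times\{\pm1\}$ for a Boolean space $Y$. If $Y$ is
metrizable then $G$ can be taken countable.
\end{theorem}

The condition is necessary because, for $g\ne 1$, reversal of orders exchanges
the clopen sets $U_{1,g}$ and $U_{g,1}$.

Theorem \ref{A} fails for left orderings, since $LO(G)$ is never countably
infinite \cite{Li}. The space $LO(G)$ is often a Cantor set \cite{Na}, and it may have isolated
points \cite{DD,It,MR}. The problem of its Cantor--Bendixson rank is discussed in
\cite{CR}; we know of no earlier example in which this rank was shown to
exceed $1$. Let $\Pi$ be Pe\l czy\'nski's space: the middle-thirds Cantor set together with
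the midpoints of the deleted intervals.

\begin{theorem}\label{B}
For every nonempty metrizable Boolean space $Y$ there is a countable group $G$
such that $LO(G)$ is homeomorphic to $Y\times\Pi$.
\end{theorem}

\begin{theorem}\label{C}
For every nonempty metrizable Boolean space $Y$ there are a $4$-generator group
$H$ and $a,b\in H$ such that $U_{1,a}\cap U_{1,b}\subset LO(H)$ is
homeomorphic to $Y$.
\end{theorem}

Thus Sikora's theorem is the only local restriction on the topology of the
space of left orderings, even for finitely generated groups. Recall that the
Cantor--Bendixson rank of $X$ is the least $\alpha$ with
$X^{(\alpha)}=X^{(\alpha+1)}$. For compact metrizable $X$ it is countable.

\begin{corollary}
(1) For each $k\geq1$ some countable group has exactly $2k$ bi-orderings.\\
(2) Every countable ordinal is the rank of $BiO(G)$ for some countable
group $G$, and the rank of $LO(G')$ for some countable group $G'$.\\
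(3) The ranks of $LO(H)$ for $4$-generator groups $H$ have no countable upper bound.
\end{corollary}

\begin{proof}
Every countable ordinal is the rank of a nonempty metrizable Boolean space $Y$. The
space $Y\times\{\pm1\}$ has the same rank. So does $Y\times\Pi$, because
$(Y\times\Pi)^{(\alpha)}=(Y^{(\alpha)}\times\Pi)\cup(Y\times\Pi')$, where
$\Pi'$ is the Cantor set. The rank of a space is at least that of any clopen subset.
\end{proof}

By \cite{Li}, the factor $\Pi$ cannot be replaced by a countable space.
We do not obtain a complete list of the spaces $LO(G)$, and we do not know
whether the group in Theorem \ref{B} can be finitely generated.

\section{Bi-orderings}

For a field $K$, let $S(K)$ be the closed subspace of $LO(K,+)$ formed by the orders
preserved under multiplication by nonzero squares. Up to sign, these are the
semiorderings of \cite{Pr}. The following lemma is a variant of Craven's
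theorem.

\begin{lemma}\label{field}
For every nonempty Boolean space $Y$ there is an ordered field $K$, countable
if $Y$ is metrizable, with $S(K)\cong Y\times\{\pm1\}$.
\end{lemma}

\begin{proof}
Take a real closed field $R$ with algebraically independent elements
$0<\epsilon_A<1$ indexed by the clopen sets $A\subset Y$. If $Y$ is metrizable, take $R$
countable. In the ring of locally constant functions $Y\to R$, let $t_A$ be
$\epsilon_A+1$ on $A$ and $\epsilon_A-3$ elsewhere. The values of the
$t_A$ at any point are algebraically independent, so the $t_A$ lie in a
subfield of this ring. Let $K$ be a maximal such subfield. An everywhere positive $k\in K$
is a square in $K$, for otherwise $K[\sqrt k]$ would be a larger subfield.
Each $y\in Y$ gives a field ordering $S_y=\{k: k(y)>0\}$, and the map
$(y,\pm1)\mapsto\pm S_y$ is continuous and injective. By compactness it
remains to prove that it is onto.

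Let $S\in S(K)$; we may assume that $1\in S$. Put $Y(k)=\{y:k(y)>0\}$. If $k,l\ne0$ and
$Y(k)=Y(l)$ then $k/l$ is a square, so $k$ and $l$ have the same sign in $S$.
Since $Y(t_A)=A$ and $Y(t_A+t_B)=A\cap B$, the family $\{Y(k):k\in S\}$ is
closed under finite intersections. It does not contain $\emptyset=Y(-1)$. So its
members have a common point $y$, and $S=S_y$.
\end{proof}

Theorem \ref{A} now follows from the next result.

\begin{theorem}\label{bio}
For every ordered field $K$ there is a group $G$, of the same cardinality, with
$BiO(G)\cong S(K)$.
\end{theorem}

As in the groups of Chehata \cite{Ch} and Dlab \cite{Dl}, the sign of an element of $G$
will be read at its first breakpoint. We use $C^1$ piecewise
projective maps in place of their piecewise linear ones.

Let $\Lambda=\Z\times(K\cup\{\infty\})$, ordered lexicographically, be the
universal cover of the cyclically ordered projective line, and let
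$z(n,t)=(n+1,t)$. The increasing lifts to $\Lambda$ of elements of $PSL_2(K)$ form a
transitive group $\Gamma$, with $z$ central and $\Gamma/\langle z\rangle=PSL_2(K)$. The stabilizer
$\Gamma_q$ of $q\in\Lambda$ is a copy of the group of maps $t\mapsto s^2t+c$.
Let $N_q\cong(K,+)$ be its subgroup of translations. Then $\Gamma_q$ acts on
$N_q$ through multiplication by squares, $N_{zq}=N_q$, and $N_q$ is transitive on
the interval $(q,zq)$.

Let $G$ consist of the maps $g:\Lambda\to\Lambda$ for which there are
$q_1<\dots<q_k$ and $\gamma_0=1,\gamma_1,\dots,\gamma_k\in\Gamma$ with
$$g=\gamma_i\ \text{ on }[q_i,q_{i+1}],\qquad
n_i:=\gamma_{i-1}^{-1}\gamma_i\in N_{q_i}\setminus\{1\},$$
where $q_0=-\infty$ and $q_{k+1}=+\infty$. We call $q_1,\dots,q_k$ the breakpoints of $g$. Since
$\gamma N_q\gamma^{-1}=N_{\gamma q}$ for $\gamma\in\Gamma$, the set $G$ is a group. For $n\in N_q$ let $u(q,n)$ be the identity to the left of $q$ and $n$ to the right of
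$q$. Then $g=u(q_1,n_1)\cdots u(q_k,n_k)$.

For $x\in\Lambda\cup\{-\infty\}$, let $G_{>x}$ be the subgroup of maps whose
breakpoints all exceed $x$. It is generated by the $u(q,n)$ with $q>x$. We have
$gG_{>x}g^{-1}=G_{>gx}$ and $G_{>-\infty}=G$.

\begin{lemma}\label{normal}
(1) $G_{>x}$ is transitive on pairs of points $p<p'$ greater than $x$.\\
(2) Let $q>x$ and $s\in K^*$. Some $g\in G_{>x}$, with breakpoints less than $q$,
agrees on $[q,+\infty)$ with an element of $\Gamma_q$ acting on $N_q$ as multiplication by $s^2$.\\
(3) $G_{>x}$ is perfect.\\
(4) If $1\neq M\triangleleft G_{>x}$ and $G_{>x}/M$ is bi-orderable, then
$M=G_{>x}$.
\end{lemma}

\begin{proof}
(1) If $x<p<p'<zp$ then $p,p'\in(q,zq)$ for some $q>x$, so some $u(q,n)$ takes
$p$ to $p'$. By repeating this, $G_{>x}$ is transitive on $(x,+\infty)$. Its
subgroup $G_{>p}$ fixes $p$ and is transitive on $(p,+\infty)$.

(2) Use an affine coordinate near $q$ in which $q=0$. An element of $N_a$ taking
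$t$ to $t'$ has derivative $(t'-a)^2/(t-a)^2$ at $t$. Given $\lambda>1$, take a small $\epsilon>0$ and put
$m=(2\lambda-1)\epsilon$. Let $n_1\in N_{-\epsilon}$ take
$0$ to $m$, and let $n_2\in N_{-m}$ take $m$ to $0$. Then
$g=u(-m,n_2)u(-\epsilon,n_1)$ fixes $0$ and has derivative $(2\lambda)^2/4=\lambda^2$ there.
So $g$ and $g^{-1}$ give the multipliers $\lambda^{-2}$ and $\lambda^{2}$.

(3) By (2), $u(q,n)$ is conjugate in $G_{>x}$ to $u(q,n)^4$. Hence $u(q,n^3)$ is a
commutator, and $N_q$ is divisible.

(4) Let $N$ be the subgroup of those elements of $G_{>x}$ which are the identity near
$+\infty$. We begin with Higman's commutator argument. An element $f\neq1$ of $M$ moves
some interval $I$ off itself. By (1), any $a,b\in N$ can be simultaneously conjugated to have support in
$I$. Then $faf^{-1}$ commutes with $b$, so $a$ and $b$ commute modulo $M$.
Next, $u(q,n)u(z^kq,n)^{-1}\in N$, and $u(z^kq,n)$ commutes with a given $a\in N$ if $k$ is
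large. Thus the image of $N$ lies in the centre $Z$ of $Q=G_{>x}/M$.

Taking germs at $+\infty$ embeds $G_{>x}/N$ in $\Gamma$ as a central extension of
$PSL_2(K)$. Since $Q$ is perfect, $Q/Z$ has trivial centre (Gr\"un's lemma), so
it is a quotient of $PSL_2(K)$. Roots are unique in a bi-orderable group, so $Q/Z$
is torsion-free. But $PSL_2(K)$ is simple and contains an involution. Hence $Q$ is abelian,
and $Q=1$ by (3).
\end{proof}

\begin{lemma}\label{convex}
Each $G_{>x}$ is convex in every bi-ordering of $G$.
\end{lemma}

\begin{proof}
Fix a bi-ordering. For $x\in\Lambda$ let $C_x$ be the convex hull of $G_{>x}$. These subgroups decrease
with $x$, their union is $G$, and $gC_xg^{-1}=C_{gx}$. By Lemma \ref{normal}(1),
they are either pairwise distinct or all equal to $G$.

Suppose that they all equal $G$. Let $V(f)$ be the convex hull of
$\langle f\rangle$. Then $V(f)\neq G$: otherwise $G$ has a largest proper convex subgroup, which is
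normal with abelian quotient by H\"older's theorem, whereas $G$ is
perfect. Let $f$ be the identity on $[x,+\infty)$. Then $G_{>x}$ commutes with $f$, so
$V(f)\cap G_{>x}$ is a normal convex subgroup of $G_{>x}$. It is a proper subgroup, since
$V(f)\neq C_x$, and so it is trivial by Lemma \ref{normal}(4).

Let $D_x$ be the union of the $V(f)$ over all such $f$. Convex subgroups form a
chain, so $D_x$ is a convex subgroup. It satisfies $D_x\cap G_{>x}=1$ and
$gD_xg^{-1}=D_{gx}$, and it increases with $x$. The union of all the $D_x$ is normal, convex and
nontrivial, and hence is $G$. An element $u=u(q,n)\neq1$ therefore lies in $D_x$ for all
large $x$, and it moves some such $x$. For this $x$ we get $D_{ux}=D_x$. By Lemma
\ref{normal}(1) all the $D_x$ coincide, so they equal $G$. This contradicts
$D_x\cap G_{>x}=1$.

Thus the $C_x$ are pairwise distinct. If $g\in C_x$ then $g\in C_{x'}$ for some
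$x'>x$. For all $p\leq x'$ we have $g\in C_p$, so $C_{gp}=C_p$ and $gp=p$. Hence
$g\in G_{>x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bio}]
Put $G_{\geq q}=\bigcap_{x<q}G_{>x}$. The right germ at $q$ identifies
$G_{\geq q}/G_{>q}$ with $N_q$. If $g\in G$ has right germ $\gamma$ at $q$, then conjugation by $g$
induces the map $N_q\to N_{\gamma q}$ given by conjugation by $\gamma$.
By Lemma \ref{convex}, a bi-ordering of $G$ induces orders on all the $N_q$ which are
preserved by these maps. It is determined by them, since an element has the sign of its first jump $n_1$. Conversely, any such family of orders defines a bi-ordering by this rule.

By Lemma \ref{normal}(1) and (2), such a family is determined by its member on a fixed
$N_q\cong K$, and this member lies in $S(K)$. Every element of $S(K)$ occurs,
since it is $\Gamma_q$-invariant and can be transported by $\Gamma$. So we have a bijection
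$S(K)\to BiO(G)$. The sign of each $g\in G$ depends on the sign of a single element of $K$,
so this bijection is continuous, and hence a homeomorphism.
\end{proof}

{\bf Example:} Let $K$ be a totally real number field of degree $k$, with $Y$ the set of its real
embeddings. Totally positive elements are sums of squares, and weak approximation
supplies elements like the $t_A$. The proof of Lemma \ref{field} shows that $G$ has exactly $2k$
bi-orderings.

\section{Left orderings}

From now on $Y$ is a nonempty metrizable Boolean space. We build a group whose actions on the line are indexed by $Y$. The idea of
imposing translation numbers by means of relations is Calegari's \cite{Ca}, and
that of obtaining isolated orders from rigid actions comes from \cite{MR}.

Let $L$ be the universal cover of $PSL_2(\R)$. It acts on $\R$, covering the action on
the projective line $\R/\Z$, and it contains all translations. Its centre is
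generated by $z(x)=x+1$. The translation number $\tau:L\to\R$ is continuous and satisfies
$$\tau(g^n)=n\tau(g),\qquad|\tau(gh)-\tau(g)-\tau(h)|\leq1,\qquad|\tau(g)-g(0)|\leq 1,$$
see \cite{Gh}. Let $\HH\subset L$ consist of the lifts, with $\tau=0$, of hyperbolic elements.
This set is open and symmetric, and $\HH\subset\HH^2$. A \emph{half-turn} is an element $r$ with
$r^2=z$. If $h\in\HH$ and $r$ is a half-turn about a point on the axis of $h$, then
$rhr^{-1}=h^{-1}$. In that case $hr$ is a half-turn too, and $h=(hr)r^{-1}$.

Let $\LL$ be the group of locally constant maps $y\mapsto g_y$ from $Y$ to $L$, with the
topology of uniform convergence. We regard $L$ as the subgroup of constant maps.

\begin{definition}
A countable dense subgroup $G\subset\LL$ containing $z$ is admissible if\\
(a) each evaluation map $g\mapsto g_y$ is injective on $G$, and\\
(b) each $\HH$-valued $g\in G$ equals $r_1r_2^{-1}$ for some $r_1,r_2\in G$ with
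$r_1^2=r_2^2=z$.
\end{definition}

Density has the following consequence.
\begin{itemize}
\item[$(*)$] If $W\subset L$ is open and $g\in G$ takes values in $W^n$, then
$g$ is a product of $n$ elements of $G$ with values in $W$.
\end{itemize}
Indeed, factor $g$ in $\LL$ and approximate the first $n-1$ factors by elements of $G$.

\begin{proposition}\label{rigid}
Let $G$ be admissible and let $z\in P\in LO(G)$. Then every element of $G$ lies between two
powers of $z$, and there is a unique $(y,x)\in Y\times\R/\Z$ such that
\begin{equation}\label{based}
g_y(x)\geq x\quad\text{for all }g\in P.
\end{equation}
The point $\pi(P)=y$ depends continuously on $P$.
\end{proposition}

\begin{proof}
Since $L$ is connected and $\HH$ is open and symmetric, $z^{\pm1}\in\HH^m$ for some $m$.
Let $w\in L$ and $|\tau(w)|\leq n$, where $n\geq1$ is an integer. Choose $h\in\HH$ such that $wh$ covers a
hyperbolic element. (Take a high power of an element whose attracting point is not sent by $w$ to its
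repelling point on the circle.) Then $w\in z^k\HH^2$ with $|k|\leq n+1$. So $w\in\HH^{cn}$, where
$c=2m+2$.

For $g\in G$ let $\hat g(y)=\tau(g_y)$. By $(*)$ and (b), $g$ is a
product of at most $2c(\|\hat g\|+1)$ half-turns of $G$ and their inverses, where $\|\cdot\|$ is the
supremum norm. Half-turns satisfy $1<r<z$, and $z$ is central. So there is an integer
$\lfloor g\rfloor$ with $z^{\lfloor g\rfloor}\leq g<z^{\lfloor g\rfloor+1}$, and
$\lfloor gh\rfloor-\lfloor g\rfloor-\lfloor h\rfloor\in\{0,1\}$. Therefore
$\tau_P(g)=\lim\lfloor g^n\rfloor/n$ is a homogeneous quasimorphism. It is nonnegative on $P$, and
$$\tau_P(z)=1,\qquad|\tau_P(g)|\leq2c(\|\hat g\|+1).$$
Apply the last inequality to $g_1^{jn_1}\cdots g_k^{jn_k}$, divide by $j$, and let $j\to\infty$. This gives
$$\Big|\sum n_i\tau_P(g_i)\Big|\leq2c\,\Big\|\sum n_i\hat g_i\Big\|$$
for all integers $n_i$, and so for all real $n_i$. Thus $\tau_P(g)=\mu(\hat g)$ for a bounded
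linear functional $\mu$ on the span of the functions $\hat g$. For a clopen set $A$, some $g\in G$
takes values in $z\HH$ on $A$ and in $\HH$ elsewhere, and then $\hat g=1_A$. So the span consists of all
locally constant functions. Write $\mu(A)=\mu(1_A)$, so that $\mu(Y)=1$.

Suppose that $\mu(A)$ and $\mu(Y\setminus A)$ are both nonzero. Since $\HH^2$ is a
neighbourhood of $1$, there are $h_1,h_2\in\HH$ with $\tau(h_1h_2)\mu(A)<0$. Choose
$\theta\in\R$ with
$$0<2\theta\mu(Y\setminus A)<-\tau(h_1h_2)\mu(A).$$
Let $g_i\in G$ be very close to $h_i$ on $A$, and to the translation by $\theta$ on
$Y\setminus A$. Then $\tau_P(g_1)>0$, $\tau_P(g_2)>0$ and $\tau_P(g_1g_2)<0$. So
$g_1,g_2\in P$ but $g_1g_2\notin P$, which is absurd. Hence $\mu$ takes only the values $0$ and $1$ on clopen sets.
It is therefore the evaluation at some $y\in Y$, and $\tau_P(g)=\tau(g_y)$ for all $g$.

Suppose that no $x$ satisfies (\ref{based}) for this $y$. By compactness of $\R/\Z$, there is $\delta>0$
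such that each point of $\R$ is moved to the left by at least $\delta$ by some $g_y$ with
$g\in P$. A suitable product $w\in P$ then has $w_y(0)<-2$. So $\tau_P(w)<0$, a contradiction.

If $(y,x)\neq(y',x')$ then, by density, some $g\in G$ has $g_y(x)>x$ and $g_{y'}(x')<x'$. Since
$g$ or $g^{-1}$ lies in $P$, the two pairs cannot both satisfy (\ref{based}). Finally,
(\ref{based}) is a closed condition on $(P,y,x)$, so uniqueness and compactness imply continuity.
\end{proof}

Let $\Delta\subset L$ be the preimage of $PSL_2(\Z)$, and let $o\in\R$ cover a rational point of the
projective line. Let $p$ be the generator of the stabilizer of $o$ in $\Delta$ for which $p(x)<x$ when
$x\notin o+\Z$. Call a countable group $\Gamma$, with $PSL_2(\Z)\subset\Gamma\subset PSL_2(\R)$, \emph{good} if
its point stabilizers on the circle are cyclic or trivial, the stabilizer of $o$ is $\langle p\rangle$, and
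each of its parabolic elements is conjugate in $\Gamma$ to a power of $p$. The group $PSL_2(\Z)$ is good.

The next lemma is a standard kind of generic combination argument, compare \cite{KKM}.

\begin{lemma}\label{generic}
Let $\Gamma$ be good. Let $\ell$ be a geodesic whose endpoints lie in different $\Gamma$-orbits and have the same
stabilizer $C$. For all but countably many involutions $r\in PSL_2(\R)$ with centre on $\ell$:\\
(1) no word $w=g_0rg_1\cdots rg_k$ with $k\geq1$, $g_i\in\Gamma$ and $g_1,\dots,g_{k-1}\notin C$ fixes a point of
the circle which has nontrivial stabilizer in $\Gamma$;\\
(2) $\langle\Gamma,r\rangle$ is good.
\end{lemma}

\begin{proof}
Choose coordinates in which $\ell$ joins $0$ to $\infty$. Then $r$ has the matrix $E_{21}-sE_{12}$ with
$s>0$, where the $E_{ij}$ are the matrix units. Let $F$ be the field of real numbers algebraic over the entries of
$\Gamma$, and take $s\notin F$.

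The matrix of $w$ is a polynomial in $s$. Inner letters $g_i$ fix neither $0$ nor $\infty$, so their off-diagonal entries are nonzero.
Therefore the coefficients of $s^k$ and $s^0$ are nonzero multiples of $g_0E_{12}g_k$ and
$g_0E_{21}g_k$. If $w$ fixes $t\in F\cup\{\infty\}$, then it does so identically in $s$. The first coefficient then gives
$t\in\{g_0\infty,g_k^{-1}\infty\}$, and the second gives $t\in\{g_00,g_k^{-1}0\}$. This is impossible,
since the orbits of $0$ and $\infty$ are disjoint. All fixed points of nontrivial elements of $\Gamma$ lie in $F\cup\{\infty\}$, so (1) follows.

In particular $w\neq1$, and $\langle\Gamma,r\rangle=\Gamma*_C(C\cup Cr)$. The elements of $Cr$ are involutions.
An element not conjugate into a factor is conjugate to some $rg_1\cdots rg_k$ with all $g_i\notin C$.
The trace of this matrix has degree $k$ in $s$ and its determinant is $s^k$, so it is not parabolic. Thus all parabolic elements are
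conjugate into $\Gamma$. By (1), nontrivial point stabilizers of $\Gamma$ do not grow. A point stabilizer which is not conjugate
to one of these meets the conjugates of both factors trivially. So it is free and, being solvable, cyclic or trivial.
\end{proof}

\begin{proposition}\label{exists}
There is an admissible group $G\supset\Delta$ whose image $\Gamma_y$ in $PSL_2(\R)$, under evaluation at $y$, is good for every $y\in Y$.
\end{proposition}

\begin{proof}
We construct finitely generated groups $\Delta=G_0\subset G_1\subset\dots\subset\LL$ which satisfy (a) and have good images.
For each $n$, there is a finite clopen partition of $Y$ such that all elements of $G_n$ are constant on each piece.
We put $G_{n+1}=\langle G_n,r\rangle$, where $r$ is a half-turn chosen piece by piece using Lemma
\ref{generic}. There are two kinds of steps.

In the first kind, we are given a half-turn of $\LL$ and approximate it by $r$. After refining the partition, we take on each piece
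a geodesic passing near the given centre, with endpoints in different orbits and with $C=1$.

In the second kind, we are given an $\HH$-valued $g\in G_n$. The stabilizer in $\Gamma_y$ of either endpoint of the axis of $g_y$ is cyclic.
So it is the centralizer $C$ of $g$ in $\Gamma_y\cong G_n/\langle z\rangle$, which does not depend on $y$.
If, for some $y$, an element of $\Gamma_y$ takes one endpoint to the other, then it exchanges them. By (a) we then have $r\in G_n$ with
$r^2=z$ and $rgr^{-1}=g^{-1}$, and nothing needs to be added. Otherwise we apply the lemma to the axes, and again
$rgr^{-1}=g^{-1}$. By (a), $C$ is generated by the image of a root $c\in G_n$ of $g$. This root is $\HH$-valued, and
$rcr^{-1}=c^{-1}$ holds in $\LL$.

In both kinds of steps, each element of $G_{n+1}\setminus G_n$ can be written as a word which has, at every $y$, the form in Lemma \ref{generic}(1).
So (a) persists, and the images remain good.

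We arrange the steps so that a countable dense set of half-turns of $\LL$ is approximated arbitrarily well, and so that each
$\HH$-valued element of $G=\bigcup G_n$ is treated. Then (a) and (b) hold. Half-turns generate $\LL$, so $G$ is
dense. Nontrivial point stabilizers never grow, so the images of $G$ are good.
\end{proof}

\begin{lemma}\label{product}
Let $\pi:X\to Y$ be a continuous map of metrizable Boolean spaces. Suppose that\\
(1) in each fibre, the isolated points are dense and the others form a Cantor set;\\
(2) for each clopen $V\subset X$, the number $|V\cap\pi^{-1}(y)|\in\{0,1,\dots,\infty\}$ is locally constant in $y$.\\
Then $X\cong Y\times\Pi$.
\end{lemma}

\begin{proof}
The projection $Y\times\Pi\to Y$ also satisfies (1) and (2). For clopen $V\subset X$ and $W\subset Y\times\Pi$, write
$V\sim W$ if the numbers in (2) agree for all $y$. Then $X\sim Y\times\Pi$, and $\emptyset$ is related only to $\emptyset$.
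Let $V\sim W$ and $V=V_1\sqcup V_2$, with $V_1,V_2$ clopen. By (1), each fibre of $W$ splits into two clopen sets of the same sizes as the fibres of
$V_1$ and $V_2$. By (2), this splitting extends over a clopen neighbourhood in $Y$. Patching over a finite partition of $Y$ gives
$W=W_1\sqcup W_2$ with $V_i\sim W_i$. The same holds with the two spaces exchanged.
Vaught's back-and-forth theorem \cite[\S5]{Ko} states that two countable Boolean algebras admitting such a relation are
isomorphic. Stone duality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $G$ from Proposition \ref{exists} and let $X=U_{1,z}$. Say that $P\in X$ is based at $(y,x)$ if (\ref{based}) holds.
Such orders are exactly the unions of $\{g:g_y(x)>x\}$ with a positive cone of the stabilizer $\{g:g_y(x)=x\}$.
So there is one of them if this stabilizer is trivial, and there are two otherwise.

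Nontrivial elements of $L$ have discrete fixed sets. Let $P^+_{y,x}$ consist of those $g$ for which $g_y(x')>x'$ for all $x'>x$ close to $x$, and
define $P^-_{y,x}$ in the same way using $x'<x$. These are all the orders based at $(y,x)$, unless the stabilizer is parabolic.
In that case $x=g_y(o)$ for some $g\in G$, the two orders coincide, and there is one more, which contains $gpg^{-1}$. We call this order exceptional.
The clopen set
$$S_g=\{P\in X:gpg^{-1}\in P\}$$
consists precisely of the exceptional orders based at the points $(y,g_y(o))$, because $p$ moves every point outside $o+\Z$ to the left.
Hence $\pi$ maps $S_g$ homeomorphically onto $Y$.

Each exceptional order is therefore isolated in its fibre. On the other hand, $P^\pm_{y,x}$ is the limit of any sequence of orders based at points $(y,x_n)$,
with $x_n\neq x$ tending to $x$ from the corresponding side. The orbit of $o$ is dense, so these orders can be taken all exceptional, or all non-exceptional.
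This proves condition (1) of Lemma \ref{product}.

Let $R=X\setminus\bigcup S_g$ and let $V\subset X$ be clopen. A fibre of $V$ is infinite exactly when it meets $R$. The set $\pi(V\cap R)$ is closed.
It is also open. Indeed, if $P^\pm_{y,x}\in V$, then $V$ contains all orders of $X$ which include certain $g_1,\dots,g_k\in P^\pm_{y,x}$. At $y$, and so at all nearby $y'$, these elements move
a common point $x'$ to the right, and thus $P^+_{y',x'}\in V$. Over the complement of $\pi(V\cap R)$, the set $V$ is by compactness a finite disjoint union of clopen subsets of
the sets $S_g$. This proves condition (2).

Extend $\pi$ to $LO(G)$ by $\pi(P^{-1})=\pi(P)$. Conditions (1) and (2) still hold, so $LO(G)\cong Y\times\Pi$.
\end{proof}

\section{Application to finitely generated groups}

To prove Theorem \ref{C} we amalgamate the group $G$ of Proposition \ref{exists} with a second copy $\Delta'$ of $\Delta$.
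As in the embedding theorem of Higman, Neumann and Neumann, the amalgamated subgroup absorbs the generators of $G$.
We let $\Delta'$ act on $\R$ as $\Delta$ does, and write $p'$ for the copy of $p$.

The group $\Delta$ is the braid group $B_3$, with $\sigma_2=p^{-1}$ and $(\sigma_1\sigma_2)^3=z$.
Dubrovina and Dubrovin \cite{DD} proved that the semigroup generated by $\sigma_1\sigma_2$ and $\sigma_2^{-1}$ is a positive cone of $B_3$.
Hence only one positive cone of $\Delta'$ contains $z$ and $p'$, and it must be
\begin{equation}\label{dd}
\{\delta\in\Delta':\delta(o)>o\}\cup\{p'^{\,n}:n>0\}.
\end{equation}

A \emph{Schottky system} is a list $b_1,\dots,b_n\in\HH$, together with pairwise disjoint closed arcs $D_i^\pm\subset\R/\Z$, such that $b_i$ maps the complement of
$D_i^-$ onto the interior of $D_i^+$. Let $F$ be the closure of the complement of all these arcs. We use the following classical facts.
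The group generated in $PSL_2(\R)$ has a closed, nowhere dense limit set. On the complement of this set it acts freely and properly, with fundamental domain $F$.
If all $b_i$ lie in $\Delta$, the limit set misses the orbit $\Delta o$, since parabolic fixed points of a Fuchsian group are not conical limit points.
An orientation-preserving homeomorphism of the circle taking the arcs of one system onto the corresponding arcs of another agrees on $F$ with a conjugacy between the systems.

Let $\hat G\subset L$ be the countable group generated by all values of elements of $G$. Call a point of $\R$ \emph{generic} if its stabilizer in $\hat G$ is trivial and
it does not lie over the limit set of any Schottky system in $\hat G$. The generic points form a $\hat G$-invariant comeagre set.

\begin{proposition}\label{amalgam}
There are subgroups $A\subset G$ and $B\subset\Delta'$ containing $z$, an isomorphism $A\to B$, and increasing homeomorphisms $t_y$ of $\R$, $y\in Y$, commuting with $z$, such that:\\
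(1) for each $y$, this isomorphism is given by $a\mapsto t_ya_yt_y^{-1}$;\\
(2) $G$ is generated by $\Delta$ and $A$;\\
(3) the limit set of $B$ is the whole circle;\\
(4) if $H=G*_{A=B}\Delta'$ acts on $\R$ through $\Delta'$ and $g\mapsto t_yg_yt_y^{-1}$, then the stabilizer of $o$ is $\langle p'\rangle$.
\end{proposition}

\begin{proof}
When $y$ is given, we let $G$ act on $\R$ by evaluation at $y$. At each stage of the construction we have:
\begin{itemize}
\item a Schottky system $b_1,\dots,b_n$ in $\Delta'$ with domain $F$, and elements $a_1,\dots,a_n\in G$; we put
$A_n=\langle z,a_1,\dots,a_n\rangle$ and $B_n=\langle z,b_1,\dots,b_n\rangle$;
\item increasing homeomorphisms $t_y$ commuting with $z$ and conjugating each $(a_i)_y$ to $b_i$;
\item an arc $J$ in the interior of $F$ on which every $t_y$ is the identity;
\item finite sets $E_y$ of generic points in distinct $A_n$-orbits, such that each point of $t_y(E_y)$ is generic or lies in $\Delta'o$.
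\end{itemize}
We require $t_y$ and $E_y$ to be locally constant in $y$. Note that the $(a_i)_y$ form a Schottky system, with arcs $t_y^{-1}(D_i^\pm)$.

Let $T_y$ be the following bipartite graph. Its vertices of the first kind are the orbits $Ge$, $e\in E_y$. Those of the second kind are the orbits $\Delta't_y(e)$ and the root $\Delta'o$.
Each $e\in E_y$ is an edge joining $Ge$ to $\Delta't_y(e)$. We require $T_y$ to be a tree.

We start with $n=0$, $t_y=\mathrm{id}$ and $E_y=\emptyset$, and use two moves. Neither changes $t_y$ on the current set $A_nE_y$.
Both are carried out over a finite clopen partition of $Y$ on whose pieces all the relevant data are constant.

\emph{Move 1.} Let $v$ be a point of a vertex of the first kind, depending locally constantly on $y$. If $v\in A_nE_y$, do nothing. Otherwise, since $v$ is generic, it has a small neighbourhood whose $A_n$-translates
are disjoint from each other and from $E_y$. Change $t_y$ equivariantly on these translates so that $t_y(v)$ becomes a generic point outside
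$\hat G\,(t_y(E_y)\cup\{o\})$, and add $v$ to $E_y$.

For a point $v$ of a vertex of the second kind, not yet in $B_nt_y(E_y)$, proceed symmetrically. Such a point also lies outside the limit set of $B_n$. Make $t_y^{-1}(v)$ a generic point outside $\hat GE_y$, and add it to $E_y$.

In both cases $T_y$ gains a leaf. If the neighbourhoods are small, a subarc of $J$ is unaffected, and it becomes the new $J$.

\emph{Move 2.} Take two small disjoint closed arcs $I^\pm$ in the interior of $F$ which miss all the sets $B_nt_y(E_y)$ and do not cover $J$. (These sets have only finitely many points in $F$.)
Suppose that $b\in\Delta'\cap\HH$ maps the closure of the complement of $I^-$ into the interior of $I^+$. Suppose also that $a\in G$ is $\HH$-valued and that each $t_ya_yt_y^{-1}$ does the same.
Then $b$ has Schottky arcs inside $I^\pm$, and $a_y$ has Schottky arcs inside $t_y^{-1}(I^\pm)$. Put $a_{n+1}=a$ and $b_{n+1}=b$.

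Change $t_y$ inside $t_y^{-1}(I^\pm)$ so that it matches the new arcs, extend it from the new fundamental domain to a conjugacy, and shrink $J$.
Each $B_n$-orbit in $B_nt_y(E_y)$ has a representative in $F\setminus(I^+\cup I^-)$. So $t_y$ is unchanged on $A_nE_y$, and the points of $E_y$ lie in distinct $A_{n+1}$-orbits.

We use Move 2 for two purposes. First, given an arc $O$, we choose $I^\pm$ inside a $B_n$-translate of $O$.
An element $b$ exists because the pairs of fixed points of hyperbolic elements of $PSL_2(\Z)$ are dense in the square of the circle. An element $a$ exists because $G$ is dense in $\LL$.
Then the limit set of $B_{n+1}$ meets $O$.

Second, fix a connected open neighbourhood $W$ of $1\in L$ whose elements move all points by less than $1/10$, and let $g\in G$ be $W$-valued. Take $I^\pm\subset J$.
Choose $d\in\Delta$ mapping the closure of the complement of $I^-$ into the arc $[0,\frac1{10}]$, and $c\in\Delta$ mapping the arc $[-\frac1{10},\frac2{10}]$ into the interior of $I^+$.
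For all $w\in W$, the element $cwd$ has the required mapping property, so it covers a hyperbolic element. The integer $\tau(cwd)$ does not depend on $w$, and we make it zero by multiplying $c$ by a power of $z$.
Use $a=cgd$, and let $b$ be the copy of $cd$ in $\Delta'$. Then $g\in\langle\Delta,A_{n+1}\rangle$.

Now arrange the moves in a sequence as follows. Move 2 is applied to every arc $O$ of a countable basis, and to every $W$-valued $g\in G$.
For every stage and all $g\in G$, $\delta\in\Delta'$, Move 1 is later applied to $\delta o$ and to all the points $g_y(e)$ and $\delta t_y(e)$, with $e$ in the set $E_y$ of that stage.
Put $A=\bigcup A_n$ and $B=\bigcup B_n$. Then (3) holds, and (2) holds by $(*)$.

Fix $y$, and let $T_y$ now denote the union of the trees. The maps $t_y$ stabilize at each point of the union of its vertices of the first kind.
Their limit is an increasing bijection onto the union of the vertices of the second kind. Both sets are dense, so the limit extends to a homeomorphism $t_y$ of $\R$, which conjugates each $(a_i)_y$ to $b_i$.
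By (a), the assignment $a_i\mapsto b_i$, $z\mapsto z$ is an isomorphism, and (1) holds.

To prove (4), identify the two lines by $t_y$. The edges of $T_y$ are now the $B$-orbits contained in its vertices. Each vertex other than the root is a free orbit of $G$ or of $\Delta'$.
An element $h\in H\setminus\Delta'$ can be written as $\delta_kg_k\cdots\delta_1g_1\delta_0$ with $k\geq1$, $g_i\in G\setminus A$, $\delta_i\in\Delta'$, and $\delta_i\notin B$ for $0<i<k$.
The $B$-orbits of the points
$$\delta_0o,\quad g_1\delta_0o,\quad\delta_1g_1\delta_0o,\quad\dots,\quad g_k\cdots\delta_0o$$
form an edge path from the root to $\Delta'ho$. By freeness, this path does not backtrack at any vertex other than the root. Since $T_y$ is a tree, the path never returns to the root.
Hence $ho\neq o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $H$ be as in Proposition \ref{amalgam}. By (2) it is generated by $\Delta$ and $\Delta'$, and so by four elements. Let $U=U_{1,z}\cap U_{1,p'}\subset LO(H)$.
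By (4), the action associated with $y$ gives an order
$$P_y=\{h\in H:ho>o\}\cup\{p'^{\,n}:n>0\}\in U,$$
and $\pi(P_y\cap G)=y$. The map $P\mapsto\pi(P\cap G)$ from $U$ to $Y$ is continuous, and $U$ is compact. So it suffices to show that every $P\in U$ equals $P_y$, where $y=\pi(P\cap G)$.

Let $H$ act on $\R$ by the action associated with this $y$. By (\ref{dd}), $\delta o\geq o$ for all $\delta\in P\cap\Delta'$.
By Proposition \ref{rigid}, there is a point $x$ with $gx\geq x$ for all $g\in P\cap G$.
By (3), $B$ has dense orbits, and the pairs of fixed points of its hyperbolic elements are dense in the square of the circle.
If $x\notin o+\Z$, then some $\beta\in B\cap\HH$ moves $x$ and $o$ in opposite directions, and neither $\beta$ nor $\beta^{-1}$ can lie in $P$. Thus we may take $x=o$.

Each element of $G$ or of $\Delta'$ lies between two powers of the central element $z$, so the same is true in $H$. We can therefore define a nondecreasing function $\xi:H\to\R$ by
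$$\xi(h)=\sup\{\beta o:\beta\in B,\ \beta\leq h\}.$$
Let $\Gamma$ be $G$ or $\Delta'$. The map $\gamma\mapsto\gamma o$ is nondecreasing on $\Gamma$, and $Bo$ is dense. Hence
$\xi(h)=\sup\{\gamma o:\gamma\in\Gamma,\ \gamma\leq h\}$, and so $\xi(\gamma h)=\gamma\xi(h)$ for all $\gamma\in\Gamma$.
Since $G$ and $\Delta'$ generate $H$ and $\xi(1)=o$, we get $\xi(h)=ho$ for all $h\in H$.
Thus $ho>o$ implies $h\in P$. Since also $p'\in P$, we have $P_y\subset P$, and therefore $P=P_y$.
\end{proof}

\end{document}
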